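# Book thickness in 2^{O(n log n)} time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bound for computing the book thickness of an n-vertex graph is 2^{O(n²)}, for both classical and quantum algorithms. We give a deterministic classical algorithm with running time 2^{O(n log n)}. It rests on an extension of Dilworth's theorem: in any book embedding, the edges can be reassigned to the same pages so that all pages together have at most n−1 innermost edges. For every fixed number of pages we improve the known n^{O(n)} bound to 2^{O(n)}. A near-linear reduction from 3-SAT shows that both exponents are optimal up to a factor n^{o(1)} under the Satisfiability Hypothesis.

## 1. Introduction

Graphs are simple, with n ≥ 2 vertices and m edges. A *τ-page book embedding* consists of a linear order of the vertices, called the *spine*, and an assignment of the edges to τ pages in which no two edges of a page cross. Edges ab and cd *cross* if a < c < b < d. The least possible τ is the *book thickness* [3].

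Caroppo, Da Lozzo and Di Battista [6] asked what quantum computers can do for hard graph drawing problems. For book thickness, they apply Grover search to all spine orders and all page assignments. The value of such a speedup depends on how much of that search is necessary. We answer this question up to a factor n^{o(1)} in the exponent.

### Previous results

- **Arbitrary τ.** The quantum algorithm of [6] takes time 2^{Θ(n log n + m log τ)} in the worst case. For a given spine order, assigning pages means coloring the crossing graph, which takes time 2^m n^{O(1)} [1, 5]. The best general bound is therefore n!·2^m n^{O(1)}, which is 2^{Θ(n²)} on dense graphs. The parameterized algorithms of [4] do not improve this worst case.
- **Fixed τ.** The problem is NP-complete for τ = 2 [20], and that case is solvable in time 2^{O(√n)} [12]. For fixed τ ≥ 3, the best bound is the brute-force n^{O(n)}, which relies on m = O(n). Depian, Fink, Ganian and Surianarayanan [7] broke the corresponding barrier for queue layouts with one queue.
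- **Lower bounds.** Known reductions account for an exponent of √n, which is tight for two pages [12]. With a prescribed order the problem is NP-hard [13], already for four pages [19].

The Exponential Time Hypothesis has recently been reported false; see [17]. The new SAT algorithms save only a polylogarithmic factor in the exponent, and we do not use them. Following [17], we base lower bounds on the *Satisfiability Hypothesis* (SH) of Stearns and Hunt [18]. By [17, §2], SH is equivalent to the statement that, for every ε > 0, 3-SAT on formulas of size s has no algorithm with running time 2^{O(s^{1−ε})}.

### New results

All algorithms in Theorems 1 and 2 are deterministic and classical.

**Theorem 1.**

(a) Given a graph, a spine order and τ, one can find a τ-page embedding with that order, or report that none exists, in time (16τ)^n n^{O(1)}.

(b) The book thickness of a graph and an optimal embedding can be computed in time **2^{O(n log n)}**.

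Within the same bounds one can find a smallest set of edges whose deletion permits a τ-page embedding.

Thus the number of edges disappears from the exponent. To our knowledge, no 2^{o(n²)} algorithm was known, even for a prescribed order. For ordinary edge coloring, the existence of such an algorithm is a well-known open problem [16].

**Theorem 2.** A τ-page book embedding can be found, if one exists, in time **2^{O(τn)}**. For τ ≥ 2 it can also be found in time 2^{O(n + m log τ)}. The same holds for τ-queue layouts. Two-level quasi-planarity, another problem of [6], is solvable in time 2^{O(n)}.

**Theorem 3.** For every fixed τ ≥ 157, a 3-CNF formula with s literal occurrences can be transformed in polynomial time into a graph with O(s log s) vertices that has a τ-page book embedding if and only if the formula is satisfiable.

Since (s log s)^{1−ε} = O(s^{1−ε/2}), we obtain the following.

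**Corollary 4.** Under SH, the infimum of the numbers α such that book thickness is computable in time 2^{O(n^α)} is exactly 1. The same holds for τ-page embeddability for each fixed τ ≥ 157. If SH holds for bounded-error quantum algorithms, then so do both statements.

The earlier bounds placed this infimum between 1/2 and 2.

Theorems 1 and 2 also give a classical exponent of smaller order than the quantum exponent of [6] whenever m log τ is either o(n log n) or ω(n log n). This includes every fixed τ and all dense graphs.

## 2. Book embeddings with few leaves

Fix the spine order 1, …, n. Identify each edge with the real interval [a,b] between its endpoints. Two edges do not cross exactly when one contains the other or their interiors are disjoint. A page assignment is *proper* if no two edges of a page cross.

Containment partially orders the edges. Let w be the *width* of this order, that is, the size of a largest antichain. Edges with the same left endpoint are comparable, so

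w ≤ n − 1.

An edge is a *leaf* of a page assignment if it contains no other edge of its own page. A proper assignment can have Θ(n²) leaves if pages are plentiful. The next theorem shows that w leaves always suffice, even when the number of pages is optimal.

**Theorem 5.** If a proper assignment to τ pages exists, then the minimum total number of leaves over all such assignments is exactly w.

We need a consequence of Fulkerson's matching proof [11] of Dilworth's theorem [8]. The *top* of a chain is its largest element.

**Lemma 6.** Suppose a finite poset is partitioned into L chains, where L exceeds its width. Then it has a partition into L−1 chains whose tops are all tops of the original partition.

*Proof.* Form a bipartite graph with vertices x⁻ and x⁺ for each element x, and an edge x⁻y⁺ whenever x < y. Chain partitions correspond to matchings: match x⁻ to y⁺ when y is the next element above x in its chain. The tops are the elements x for which x⁻ is unmatched.

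By Dilworth's theorem, the poset has a partition into as many chains as its width. So the given matching is not maximum, and it has an augmenting path. Augmenting adds one edge to the matching and keeps every matched vertex matched. ∎

*Proof of Theorem 5.* In a proper assignment, every edge contains a leaf of its page, possibly itself. Two edges of a page that contain the same leaf are comparable. Hence there are at least w leaves.

Now take a proper assignment p with L > w leaves. We construct one with fewer leaves.

Call an edge *thin* if it contains exactly one leaf of its page, and *thick* otherwise. The thin edges of a page that contain a given leaf of that page form a chain, which we call a *twig*. The L twigs partition the thin edges. They have two properties.

**(A)** If t is the top of a twig, then every edge of page p(t) contained in t belongs to that twig.

Indeed, such an edge contains some leaf of the page, and t contains only one.

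**(B)** Every thick edge f contains at least two twig tops of its own page.

Indeed, f contains at least two leaves of its page. The top t of the twig of any such leaf is comparable with f, and (A) excludes f ⊆ t.

The poset of thin edges has width at most w < L. Apply Lemma 6 to its partition into twigs. This gives L−1 new chains, whose tops are all but one of the old tops. Move each new chain to the page that its top occupies under p. Leave the thick edges in place.

*The new assignment is proper.* Thick edges on a common page still do not cross. Let e belong to a new chain with top t, so that e ⊆ t. Let f be another edge that is now on page p(t).

- If f is in the same chain, then e and f are comparable.
- If f is thick, then (A) shows that f contains t or has interior disjoint from that of t. So f does not cross e.
- If f is in another chain, with top t′, then p(t′) = p(t). By (A), neither of t and t′ contains the other. Their interiors are therefore disjoint, and so are those of e and f.

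*The new assignment has fewer leaves.* By (B), each thick edge still contains a surviving top on its own page, so it is not a leaf. In each new chain, only the smallest edge can be a leaf. So there are at most L−1 leaves. ∎

## 3. Proof of Theorem 1

We insert the edges from longest to shortest and record only the free intervals that will be used later. We do not record their pages. Theorem 5 bounds the number of intervals we need.

List the edges as e₁, …, e_m in order of nonincreasing length. A *slot* is an interval [a,b] with integers 1 ≤ a < b ≤ n. A *state* is a multiset of slots.

A *run* starts from at most τ copies of [1,n] and makes m moves. With e_i = [c,d], move i is:

> Remove one slot [a,b] that contains [c,d]. Add any subcollection of the nondegenerate intervals among [a,c], [c,d] and [d,b].

**Lemma 7.** Every run yields a proper assignment to τ pages.

*Proof.* Label the initial slots with distinct pages. In each move, give the edge and the new slots the label of the removed slot. The following invariants hold for each page:

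1. Its slots have pairwise disjoint interiors.
2. No endpoint of an edge already on the page lies in the interior of one of its slots.

The first is clearly preserved. For the second, c and d are not interior to any new slot. They lie in [a,b], so by the first invariant they are not interior to any other slot of that page.

When e_i is placed, no earlier edge of its page has an endpoint in its interior. Hence no such edge crosses it. ∎

**Lemma 8.** A proper assignment to τ pages with L leaves yields a run in which every state has at most L slots.

*Proof.* Fix i with 0 ≤ i ≤ m, and fix a page. Cut [1,n] at the endpoints of those edges among e₁, …, e_i that lie on this page. Call the resulting closed intervals the *gaps* of the page.

Every later edge e_j of the page lies within a gap. Otherwise an earlier edge e_h of the page has an endpoint in the interior of e_j. Since the two edges do not cross, e_h is strictly contained in e_j. This contradicts the ordering by length.

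Call a gap *live* if it contains a later edge of its page. Let S_i be the multiset of live gaps of all pages.

The state S₀ consists of at most τ copies of [1,n]. In passing from S_{i−1} to S_i, only the gap containing e_i on its page changes: it is cut at the endpoints of e_i, and its live pieces are kept. So S₀, …, S_m is a run.

Each live gap contains an edge of its page, and hence a leaf of its page. Different gaps of a page contain different leaves. Therefore |S_i| ≤ L. ∎

**Lemma 9.** At most (16τ)^n states with at most n−1 slots occur in runs.

*Proof.* Each unit segment [x−1,x] lies in at most τ slots. This holds initially, and no move increases the number.

The left endpoints form a multiset of at most n−1 elements from a set of size n−1. There are at most C(2n−2, n−1) ≤ 4^n such multisets. The same holds for the right endpoints.

Given both multisets, scan the spine from left to right, closing slots at each point before opening new ones. Each right endpoint closes one of at most τ open slots. So there are at most τ^n ways to pair the endpoints. ∎

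By Theorem 5 and Lemmas 7 and 8, a proper assignment exists if and only if some run never has more than n−1 slots.

For i = 0, …, m, compute all states reachable in i moves under this restriction, storing one predecessor move for each. A state has O(n) successors, so Lemma 9 gives the running time (16τ)^n n^{O(1)}. Replaying a complete run as in Lemma 7 recovers the pages. This proves (a).

For (b), try all n! spine orders and all τ ≤ n−1. This range suffices because edges with the same left endpoint can share a page. The total time is at most n!·(16n)^n n^{O(1)} = 2^{O(n log n)}.

For edge deletion, also allow a move that skips e_i at cost 1, and store the least cost of reaching each state. Correctness follows by applying Theorem 5 and Lemmas 7 and 8 to the retained edges. ∎

## 4. Proof of Theorem 2

For small τ, the n! orders dominate the running time. However, it is well known that there are only exponentially many *unlabeled* layouts. We enumerate these and recover the order by an isomorphism test.

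We use Babai's theorem [2] that graph isomorphism is decidable in deterministic time 2^{(log n)^{O(1)}}. By standard polynomial reductions, the same bound holds for finding an isomorphism, also between vertex-colored graphs.

Encode a page on positions 1, …, n as follows. For each position in turn, write a closing bracket for every edge ending there, an opening bracket for every edge starting there, and a separator. Since the edges do not cross, the page is recovered by matching each closing bracket with the most recent unmatched opening bracket.

A page is outerplanar and has at most 2n−3 edges. Its word can therefore be padded with separators to length 5n. There are 3^{5n} < 2^{8n} words of this length.

Enumerate all τ-tuples of words that encode pages. For each tuple, test whether the union of its pages is isomorphic to the input graph. An isomorphism gives a τ-page embedding, and every τ-page embedding occurs as some tuple. The total time is 2^{8τn + o(n)}.

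Alternatively, use a single word whose brackets carry page numbers. It has n separators and 2m brackets, so there are at most 2^{n+2m}(2τ)^{2m} such words. This gives the second bound.

**Queues.** A queue is a page with no two edges ad and bc such that a < b < c < d. It also has at most 2n−3 edges [15]. It is decoded by matching each closing bracket with the *oldest* unmatched opening bracket. The rest of the argument is unchanged.

**Two-level quasi-planarity.** Here we must order the sides U and V of a bipartite graph on two parallel lines so that no three edges pairwise cross.

Given the two orders, put uv ≺ u′v′ if u < u′ and v > v′. This is a partial order whose comparable pairs are the crossing pairs. It has no three-element chain exactly when it is a union of two antichains.

Write U in order on the spine, followed by V in reverse order. This preserves crossings. So the required drawings correspond to 2-page embeddings in which U precedes V. Run the algorithm with τ = 2, requiring the isomorphism to map U to the first |U| positions. ∎

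## 5. Proof of Theorem 3

We first encode the formula using a prescribed spine order. We then force that order using constraints of a special kind, and finally remove those constraints.

### 5.1 Ten pages with a prescribed order

A *chord diagram* is a set of intervals, called chords, with pairwise distinct endpoints. A coloring is proper if crossing chords have different colors.

**Lemma 10.** From a 3-CNF formula with s literal occurrences, one can construct in polynomial time a diagram with O(s log s) chords that is properly 10-colorable if and only if the formula is satisfiable.

*Proof.* After removing pure literals and trivial cases, we may assume that s ≥ 2 and that every variable occurs with both signs. Put r = 2⌈log₂ s⌉.

**Step 1: routing.** We lay out a subdivision H of the incidence graph of the formula on five pages. Such logarithmic subdivisions go back to [9, 10]. We call these five pages *sheets*, to distinguish them from the ten colors.

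Number the occurrences 0, …, s−1 so that those of each clause are consecutive. Let L₀ list the occurrences by variable, with the positive occurrences of each variable before its negative ones. For j = 1, …, r, obtain L_j by stably sorting L_{j−1} on the j-th least significant bit. Then L_r is in numerical order.

Place rows R₀, …, R_r from left to right on the spine. Row R_j has one vertex per occurrence, in the order L_j if j is even and in the reverse order if j is odd. Insert each variable vertex just before its occurrences in R₀. Insert each clause vertex just after its occurrences in R_r.

Each occurrence gives a path from its variable, through its vertices in R₀, …, R_r, to its clause. Call the edges of this path f₀, …, f_{r+1}, and assign sheets as follows.

| Edge | Sheet |
|---|---|
| f₀ | 3 or 4, according to the sign of the literal |
| f_j with j odd, 1 ≤ j ≤ r | 1 or 2, according to bit j |
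| f_j with j even, 1 ≤ j ≤ r | 3 or 4, according to bit j |
| f_{r+1} | 1, 2 or 5, distinct within a clause |

For 1 ≤ j ≤ r, the edges f_j on a common sheet are nested, because the sorting is stable and consecutive rows have opposite directions. The variable and clause stars occupy disjoint intervals. Edges whose indices differ by at least two also occupy disjoint intervals, and consecutive indices use different sheets. So the assignment is proper.

Call the vertices of the even rows *NAND vertices*. Each has one edge going left and one going right, on different sheets.

The variable vertices, the clause vertices and the vertices of the odd rows are *OR vertices*. We divide the edges at an OR vertex into *groups*. At a variable there are two groups, one for each sign. Elsewhere each edge is its own group. Two edges at an OR vertex share a sheet exactly when they share a group.

**Step 2: chords.** Replace each vertex by a short window containing a separate endpoint for each incident edge.

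The *planar order* of these endpoints lists the left-going edges from shortest to longest, then the right-going edges from longest to shortest. Two edges at the vertex cross exactly when their endpoints are reversed relative to this order. Each group is consecutive in the planar order.

At every OR vertex, reverse the order of the groups while keeping the order within each group. Now two edges at that vertex cross exactly when they belong to different groups. Edges of a common sheet still do not cross.

Next replace every edge by two nested chords with adjacent endpoints, an *outer* and an *inner* chord. Under a coloring, call the edge *plain* if these two chords have the same color.

We impose the following constraints.

*At an OR vertex with γ groups,* the chords ending in its window may use at most 2γ−1 colors. Different groups use disjoint sets of colors, since they cross. So the constraint forces some group to be monochromatic, and all edges of that group are then plain.

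*At a NAND vertex,* let o, i be the outer and inner chords of the left-going edge, and let o′, i′ be those of the right-going edge. Add two chords g, g′ inside the window, and arrange its endpoints in the order

g, i, ⟨ o′, g′, g, o ⟩, i′, g′.

The four chords with an endpoint between the angle brackets may use at most three colors. Here g crosses i, g′ crosses i′, and each of g, o crosses each of g′, o′. If both edges were plain, then g, o, g′, o′ would have four different colors. So the constraint forces at least one of the two edges not to be plain.

Each constraint says that the chords ending in some stretch of consecutive endpoints use at most t colors, where t ≤ 5. The stretches are disjoint, and no chord has both ends in one stretch.

To enforce such a constraint, add 10−t pairwise crossing chords that start just before the stretch and end just after it. They cross one another and the chords ending in the stretch, and nothing else. A proper 10-coloring extends to them exactly when the constraint holds.

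This completes the diagram. It has O(sr) = O(s log s) chords.

**Step 3: correctness.** Suppose the diagram is properly 10-colored. At each variable, choose a monochromatic group and make its literal false.

On the path of a false occurrence, f₀ is plain. The NAND and OR constraints alternately imply that f₁ is not plain, f₂ is plain, and so on. Since r is even, f_{r+1} is not plain. Every clause vertex has a plain edge, so every clause has a true literal.

Conversely, take a satisfying assignment. On the path of a false occurrence, declare exactly the even-indexed edges plain. On the path of a true occurrence, declare exactly the odd-indexed edges plain.

For an edge on sheet q, color the outer chord 2q−1. Color the inner chord 2q−1 if the edge is declared plain, and 2q otherwise. At a NAND vertex, give g the color of the pair {2q−1, 2q} containing the color of i that i does not use. Color g′ in the same way with respect to i′. This coloring is proper.

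Each OR vertex has a monochromatic group, and its other groups use at most two colors each. At each NAND vertex one edge is not plain, so either g has the color of o, or g′ has the color of o′. All constraints hold, and the coloring extends to the whole diagram. ∎

### 5.2 Forcing the order

An edge *covers* the vertices strictly between its endpoints. An *exposure instance* is a connected graph X with a set Λ(v) ⊆ {1, …, τ} for each vertex v, and a *root* ρ with Λ(ρ) = {1, …, τ}. A *solution* is a τ-page embedding of X, in any order, in which no vertex v is covered by an edge on a page in Λ(v).

**Lemma 11.** Fix d ≥ 1 and τ ≥ 13d + 27. From a nonempty chord diagram with endpoints 1, …, N, one can construct in polynomial time an exposure instance with O(N) vertices that has a solution if and only if the diagram is properly d-colorable.

*Proof.* Put K = 4d + 9, so that τ ≥ d + 3K. Call pages 1, …, d the *data pages*. Divide the other pages into sets Q₀, Q₁, Q₂, each of size at least K. Subscripts of Q are taken modulo 3.

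Construct X as follows.

- Take blocks B₁, …, B_{4N}, where B_i = {b_{i,1}, …, b_{i,K}}. The vertices of B_i have *class* i mod 3, and their set Λ is Q_i.
- Join every vertex of B_i to every vertex of B_{i+1}.
- For each chord [a,c], add the K edges b_{4a,j} b_{4c,K+1−j}, for j = 1, …, K.
- Join a new root ρ to b_{1,1}.

Suppose the diagram is properly d-colored. Put ρ first, followed by the blocks in their natural order. The K edges of a chord are nested, and we put them on the data page given by its color.

Put the star from b_{i,j} to B_{i+1} on the j-th page of Q_{i+2}. It covers only vertices of B_i ∪ B_{i+1}, whose sets Λ avoid Q_{i+2}. Stars on a common page occupy disjoint intervals. The root edge covers nothing and can go on any page, and no edge covers the root. This is a solution.

Conversely, take any solution. An edge that covers vertices of all three classes must be on a data page. Let the *core* C_i be B_i without its first d+2 and last d+2 vertices in the spine order.

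*Claim. No vertex z of class i+2 lies between a vertex x ∈ C_i and a vertex y ∈ C_{i+1}.*

By symmetry, suppose x < z < y. Then there are vertices

u₁ < … < u_{d+3} < z < v₁ < … < v_{d+3}

with all u_j in B_i and all v_j in B_{i+1}. The d+1 edges u_j v_j with 2 ≤ j ≤ d+2 cross pairwise. Each covers u_{d+3}, z and v₁, so each is on one of the d data pages. This contradiction proves the claim.

Now let x ∈ C_{i−1}, y ∈ C_i and z ∈ C_{i+1}. By the claim, z is not between x and y, and x is not between y and z. So y lies between x and z.

Consequently, every choice of one vertex from each core is a monotone sequence along the spine. Changing one chosen vertex cannot change the direction, because at least two others stay fixed. After reversing the spine if necessary, we have C₁ < C₂ < … < C_{4N}.

The K edges of a chord [a,c] form a matching. At most 4(d+2) < K of them have an endpoint outside the cores. Choose one that joins C_{4a} to C_{4c}. It covers C_{4a+1}, C_{4a+2} and C_{4a+3}, so it lies on a data page. Give the chord that color. Crossing chords have crossing chosen edges, so the coloring is proper. ∎

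### 5.3 Removing the exposure constraints

The last step adapts the pigeonhole argument of Bernhart and Kainen [3] for complete bipartite graphs.

**Lemma 12.** Fix τ. From an exposure instance X, one can construct in polynomial time a graph G with O(|V(X)|) vertices that has a τ-page embedding if and only if X has a solution.

*Proof.* Take *hubs* h₁, …, h_τ and 2τ^{τ+1} + 1 disjoint copies of X. In every copy, join v to h_q for each q ∈ Λ(v). This is G.

Given a solution for X, place the hubs first and then the copies one after another, each laid out as in the solution. Put all edges at h_q on page q. An edge h_q v could cross only an edge of page q that covers v within its copy, and there is none.

Conversely, take a τ-page embedding of G. Crossings are unchanged by cyclic rotation of the spine, so view the spine as a circle. The hubs divide it into τ arcs.

Classify each copy by the arc containing its root and by the pages of the τ edges from its root to the hubs. There are at most τ^{τ+1} types, so three roots have the same type. Rotate the spine so that all hubs precede their arc, and call these roots x < y < z.

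For hubs h < h′, the edges hx and h′y cross. Since x and y have the same type, different hubs use different pages for their edges to these roots. Rename the pages so that h_q x, h_q y and h_q z are on page q.

Consider an edge on page q with one endpoint strictly between x and z and the other outside [x,z]. Unless its outside endpoint is h_q, it crosses h_q x or h_q z. So its outside endpoint is h_q. This has two consequences.

First, the copy rooted at y lies strictly between x and z, because it is connected and contains neither x, nor z, nor a hub.

Second, every edge h_q v with v in this copy lies on page q. An edge of the copy that lies on page q and covers v would cross h_q v. So the embedding of this copy is a solution for X. ∎

Theorem 3 follows from Lemma 10, Lemma 11 with d = 10, and Lemma 12, since 13·10 + 27 = 157. ∎

## 6. What remains open

We did not optimize the constant 157, and our lower bound does not cover 3 ≤ τ ≤ 156. We also do not know whether book thickness can be computed in time 2^{O(n)} for unbounded τ, even with a prescribed order. Our results do not improve the general bounds for the crossing minimization problems of [6].
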